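\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\SSS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The lattice of all ideals via cycles]{The lattice of all ideals in crossed
products by endomorphisms and relative Cuntz--Pimsner algebras via cycles of
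representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$C^*$-correspondence, endomorphism, crossed product, ideal structure,
uniqueness theorem, simplicity}
\subjclass[2020]{46L05, 46L08, 46L55}

\begin{abstract}
We consider an arbitrary $C^*$-correspondence $X$ over an arbitrary $C^*$-algebra
$A$, and we describe all ideals in the relative Cuntz--Pimsner algebra $\OO(J,X)$.
This covers the crossed products $C^*(A,\alpha,J)$ by endomorphisms. The
gauge-invariant ideals are known to correspond to pairs $(I,I')$ of ideals in $A$.
We show that arbitrary ideals correspond to triples $(I,I',\UU)$, where $\UU$ is
an open set, containing no orbit of the circle, in an explicit space of cycles of
irreducible representations of $A/I$.

As applications we obtain necessary and sufficient conditions for the uniqueness
property, for gauge-invariance of all ideals and for simplicity. No unitality,
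separability, fullness, injectivity or type I assumption is made.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Crossed products by endomorphisms, graph algebras and crossed products by Hilbert
bimodules are all relative Cuntz--Pimsner algebras $\OO(J,X)$ \cite{MS98}. Their
gauge-invariant ideals are well understood. For the crossed product
$C^*(A,\alpha,J)$, Kwa\'sniewski \cite[Theorem 4.15]{Kw} identified them with
certain pairs $(I,I')$ of ideals in $A$, which he called $J$-pairs. The
corresponding result for $C^*$-correspondences is due to Katsura \cite{Ka07}.

The remaining ideals have been described when the underlying dynamics is
commutative. For graph algebras they are given by open subsets of circles attached
to cycles without entrances in quotient graphs \cite{HS}, \cite{CS}. Katsura
\cite{Ka21} listed all ideals for singly generated dynamical systems, and hence for
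topological graphs. See \cite{BCS}, \cite{CN} for more general groupoids.

For noncommutative $A$ the literature concentrates on conditions under which
such ideals are absent. The model is the theory of Olesen--Pedersen \cite{OP} and
Kishimoto \cite{Ki} for automorphisms, carried over to Hilbert bimodules by
Kwa\'sniewski and Meyer \cite{KM}. Carlsen, Kwa\'sniewski and Ortega \cite{CKO}
gave sufficient conditions for the uniqueness property of a general
$\OO(J,X)$, and characterized it when the ideal $\langle X,JX\rangle$ is liminal.
Simplicity was treated by Schweizer \cite{Sch} in the unital case. Recently Mukohara
and Suzuki \cite{MuSu} characterized it for faithful, non-degenerate, full and
countably generated correspondences over $\sigma$-unital algebras.

In this paper we determine the whole ideal lattice of $\OO(J,X)$, with no
assumption on $A$ or $X$. A \emph{cycle} is a finite direct sum $C$ of inequivalent
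irreducible representations of $A$, together with an isometric intertwiner
$V:C\to X\otimes C$ that shifts the summands cyclically. The circle acts on cycles
by multiplying $V$. To a $J$-pair $(I,I')$ we attach a topological space
$\CC(I,I')$ of cycles. Both the space and its topology are defined in terms of $A$
and $X$ alone. Our main result (Theorem \ref{main}) is a bijection
$$
\{\text{ideals in }\OO(J,X)\}\ \longleftrightarrow\
\left\{(I,I',\UU):
\begin{array}{l}
(I,I')\text{ is a $J$-pair, }\UU\subseteq\CC(I,I')\text{ is open}\\
\text{and contains no $\T$-orbit}
\end{array}\right\},
$$
together with a description of the order. The theorems of \cite{Kw} and
\cite{Ka07}, which we use, describe the part where $\UU=\emptyset$. We are not aware
of an earlier description of all ideals in this generality even for a single
automorphism. Already in that case the answer is not determined by the dynamics on
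the spectrum $\widehat A$ (Example \ref{ex:ess}).

The proof has two main steps. We first show that an irreducible representation of
$\OO(J,X)$ either has gauge-invariant kernel or is the dilation of a cycle (Theorem
\ref{dichotomy}). We then show that the cycles on which an ideal differs from its
gauge-invariant part have no entrances and have locally bounded length (Proposition
\ref{localization}).

We draw two consequences.
\begin{itemize}
\item[1)] The uniqueness property is equivalent to Kishimoto's condition on a
canonical ideal $N\subseteq J$, the periodic part of $X$. If $A$ is separable or of
type I, it is equivalent to $N=0$ (Theorem \ref{uniqueness}).
\item[2)] The algebra $\OO(J,X)$ is simple if and only if $J=J_X$ and $X$ is minimal
and acyclic in the sense of \cite{CKO} (Theorem \ref{simplicity}). This removes the
standing assumptions of \cite{MuSu}. It also closes the gap between the necessary
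and the sufficient conditions in \cite[Theorem 4.18]{Kw}.
\end{itemize}

Several tools are borrowed. The representation attached to a cycle is an isometric
dilation in the sense of Muhly and Solel \cite{MS98}, and cycles are closed paths in
the dual graph of \cite{CKO}. Studying a representation through an endomorphism of a
commutant is familiar from the theory of Cuntz algebras \cite{BJKW}. The use of
automorphisms close to the identity, and of numerical ranges, goes back to \cite{OP}
and \cite{Ki}.

The paper is organized as follows. Section \ref{sec:cycles} introduces cycles and
deals with irreducible representations. In Section \ref{sec:lattice} we construct
the space of cycles and prove the main theorem. Section \ref{sec:appl} contains the
applications and the translation to endomorphisms.

\subsection{Preliminaries and notation}
Ideals are closed and two-sided, and a product of sets means the closed linear span
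of products. Inner products are linear in the second variable. The spectrum
$\widehat L$ of an ideal $L$ in $A$ is viewed as an open subset of $\widehat A$.

Throughout, $X$ is a $C^*$-correspondence over $A$, with a possibly degenerate left
action $\phi$, and $X^k:=X^{\otimes k}$, $X^0:=A$. We fix an ideal $J$ in
$J_X:=\phi^{-1}(\K(X))\cap(\ker\phi)^\bot$ and put
$$
D:=\OO(J,X).
$$
Every relative Cuntz--Pimsner algebra has this form, after passing to a quotient
correspondence. We regard $A$ and $X^k$ as subsets of $D$. The gauge action is
denoted by $\gamma$, its spectral subspaces by $D_n$, and
$d_n:=\int_\T\bar z^{\,n}\gamma_z(d)\,dz$ for $d\in D$. The $C^*$-algebras
$B_k:=\sum_{j\le k}X^jX^{j*}$ have dense union in $D_0$. We have
$B_kX^k\subseteq X^k$, and $D_n=X^nD_0$ for $n\geq1$.

An ideal $I$ in $A$ is \emph{positively invariant} if $X^*IX\subseteq I$, or
equivalently $IX\subseteq XI$. Then $X_I:=X/XI$ is a correspondence over $A/I$. A
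\emph{$J$-pair} is a pair $(I,I')$ of ideals such that $I$ is positively invariant,
$I+J\subseteq I'$ and $I'/I\subseteq J_{X_I}$. For an ideal $K$ in $D$ we put
$$
I_K:=A\cap K,\qquad I'_K:=A\cap(K+XX^*),\qquad
K^\circ:=\bigcap_{z\in\T}\gamma_z(K).
$$
Since $K\cap D_0=K^\circ\cap D_0$, the ideals $K$ and $K^\circ$ give the same pair.

\begin{thm}[{\cite[Section 11, in particular Proposition 11.9]{Ka07}}]\label{katsura}
The map $K\mapsto(I_K,I_K')$ is an order isomorphism from the gauge-invariant ideals
in $D$ onto the $J$-pairs. For gauge-invariant $K$ we have canonically
$D/K\cong\OO(I_K'/I_K,X_{I_K})$. In particular, $A\cap XX^*=J$.
\end{thm}

Representations of $D$ are non-degenerate, and we often omit their names from
formulas. The word \emph{intertwiner} always refers to the action of $A$. If $A$
acts on $H$, then it acts on $X^k\otimes H:=X^k\otimes_AH$, and we agree that
$X^0\otimes H=H$. For a representation of $D$ on $\HH$ we have the isometric
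intertwiners
$$
\mu_k:X^k\otimes\HH\to\HH,\qquad \mu_k(\xi\otimes h)=\xi h .
$$
Suppose $W:=(X\HH)^\bot\neq0$. Then $W\oplus\bigoplus_{k\geq1}X^kW$ reduces $D$, and
the grading of this space implements $\gamma$. Hence
\begin{equation}\label{wold}
\text{if }X\HH\ne\HH,\text{ then some non-zero subrepresentation has gauge-invariant
kernel.}
\end{equation}
If $\tau\in\widehat A$ and $\tau(J)=0$, then the Fock space
$\bigoplus_{k\ge0}X^k\otimes H_\tau$ carries a representation of $D$ with
gauge-invariant kernel. It is irreducible, because $H_\tau=(X\HH)^\bot$ is cyclic and
is preserved by the commutant.

We use the following classical facts.
\begin{itemize}
\item[(F1)] A pure state that vanishes on the intersection of the kernels of a family
of representations is a weak$^*$ limit of vector states of members of the family
\cite[3.4.1]{Dix}.
\item[(F2)] For a pure state $\omega$ of a $C^*$-algebra $E$ there is a net of
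positive norm one elements $a_\lambda\in E$ with
$\|a_\lambda ba_\lambda-\omega(b)a_\lambda^2\|\to0$ for all $b\in E$ \cite{AAP}.
\item[(F3)] The pure states of a $C^*$-algebra form a Baire space \cite[4.3.2]{Ped}.
\item[(F4)] An automorphism $\theta$ of a von Neumann algebra with
$\|\theta-\id\|<2$ is inner \cite{KR}.
\end{itemize}

For any ideal $P$ in $D$, the set $\{z:\gamma_z(P)\subseteq P\}$ is a closed
subsemigroup of $\T$, hence a subgroup. So it is the stabilizer of $P$. We also need
a standard compactness argument.

\begin{lem}\label{compactness}
Let $K$ be an ideal and $P$ a primitive ideal in $D$, and let $F\subseteq\T$ be
closed. If $\bigcap_{z\in F}\gamma_z(K)\subseteq P$, then $\gamma_z(K)\subseteq P$
for some $z\in F$. In particular, a gauge-invariant primitive ideal that contains
$K^\circ$ contains $K$.
\end{lem}
\begin{proof}
Suppose not. For $z\in F$ take a positive $d\in\gamma_z(K)$ with $\|d+P\|=1$. For $w$
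in a neighbourhood $O_z$ of $z$ we have $\|d+\gamma_w(K)\|<\frac12$. So
$(d-\frac12)_+$ lies in $\bigcap_{w\in O_z}\gamma_w(K)$ but not in $P$. Finitely many
$O_z$ cover $F$, and this contradicts the primeness of $P$.
\end{proof}

\section{Cycles and irreducible representations}\label{sec:cycles}

\subsection{Cycles and their dilations}

\begin{defn}
A \emph{cycle of length} $m\geq1$ is a pair $c=(C,V)$ of the following kind. The space
$C=\bigoplus_{j\in\Z/m}C_j$ is a direct sum of pairwise inequivalent non-zero
irreducible representations of $A$, called \emph{vertices}. The map
$V:C\to X\otimes C$ is an isometric intertwiner with
$VC_j\subseteq X\otimes C_{j+1}$. We identify $(C,V)$ with $(C',V')$ if
$V'R=(1\otimes R)V$ for a unitary intertwiner $R:C\to C'$. For $w\in\T$ we put
$wc:=(C,wV)$.
\end{defn}

Taking $R=\bigoplus_jw^j$ we see that $wc=c$ whenever $w^m=1$. We write
$V^{(k)}:C\to X^k\otimes C$ for the iterates of $V$.

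Let $\HH_c$ be the inductive limit of the Hilbert spaces $X^k\otimes C$ along the
isometries $1\otimes V$. The algebra $A$ acts on $\HH_c$, and $x\in X$ acts by
$\zeta\mapsto x\otimes\zeta$. Since $X\HH_c=\HH_c$, this representation of $X$ is
covariant on $J$. So it defines a representation $\Pi_c$ of $D$. Inside $\HH_c$ we
have $C_{j-k}\subseteq X^kC_j$, and
\begin{equation}\label{tail}
\HH_c=C\oplus\bigoplus_{k\ge0}T_k,\qquad
T_k:=(X^{k+1}\otimes C)\ominus(X^k\otimes C),\qquad T_{k+1}=XT_k .
\end{equation}

A \emph{vertex vector} of $c$ is a unit vector $h$ in one of the spaces $C_j$. It
defines a pure state $\omega_h$ on $A$ and a state
$\varphi_{c,h}:=\langle h,\Pi_c(\cdot)h\rangle$ on $D$. We have
\begin{equation}\label{phi}
\varphi_{c,h}(\xi)=\langle V^{(k)}h,\xi\otimes h\rangle,\qquad\xi\in X^k ,
\end{equation}
and this is zero unless $m$ divides $k$.

\begin{lem}\label{basics}
Let $c=(C,V)$ be a cycle.
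\begin{itemize}
\item[i)] Let $\Pi$ be a representation of $D$ on $\HH$, and $S:C\to\HH$ an isometric
intertwiner with $S=\mu_1(1\otimes S)V$. Then $\Pi_c$ is equivalent to a
subrepresentation of $\Pi$.
\item[ii)] $\Pi_c$ is irreducible and $\Pi_{wc}\cong\Pi_c\circ\gamma_{\bar w}$.
\item[iii)] A positively invariant ideal $I$ annihilates either all vertices of $c$ or
none. If $IC=0$, then $c$ is a cycle for $X_I$, and $\Pi_c$ factors through
$\OO(I'/I,X_I)$ for every $J$-pair $(I,I')$.
\end{itemize}
\end{lem}
\begin{proof}
i). The isometries $\mu_k(1\otimes S)$ are compatible with the connecting maps. They
give an isometry $\HH_c\to\HH$ commuting with the actions of $A$ and $X$. Its range is
$X^*$-invariant because $\HH_c=X\HH_c$.

ii). Let $t\in\Pi_c(D)'$. Its compression $t_0$ to $C$ commutes with $A$, so it is a
scalar $\lambda_j$ on each $C_j$. The compression of $t$ to $X^k\otimes C$ is
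$1\otimes t_0$. Hence $t_0=V^*(1\otimes t_0)V$, that is $\lambda_j=\lambda_{j+1}$, and
$t$ is a scalar. For the second claim apply i) to $wc$ and
$\Pi_c\circ\gamma_{\bar w}$.

iii). If $IC_{j+1}=0$, then $IX\otimes C_{j+1}\subseteq XI\otimes C_{j+1}=0$, and so
$IC_j=0$. If $IC=0$, then $X^k\otimes C=X_I^k\otimes C$ for all $k$.
\end{proof}

The next lemma tells us how to recognize that $\Pi_c$ annihilates an ideal.

\begin{lem}\label{recognition}
Let $h$ be a vertex vector of a cycle $c$ of length $m$. Let $\varphi$ be a state on
$D$ that extends $\omega_h$ and vanishes on an ideal $K$.
\begin{itemize}
\item[i)] If $\varphi=\varphi_{c,h}$ on $X^\ell$ for a positive multiple $\ell$ of
$m$, then $\Pi_{wc}(K)=0$ for some $w$ with $w^\ell=1$.
\item[ii)] If $\varphi(X^k)=0$ for all $k\geq1$, then $\Pi_c(K)=0$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $h\in C_0$. Let $\HH$ be the GNS space of $\varphi$, with cyclic vector
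$g$. By Schur's lemma the intertwiners $C_0\to\HH$ form a Hilbert space $\mathcal E$,
with $\langle S,S'\rangle=\langle Sh,S'h\rangle$. The formula
$US:=\mu_m(1\otimes S)V^{(m)}$ defines an isometry $U$ on $\mathcal E$, and
$U^kS=\mu_{km}(1\otimes S)V^{(km)}$. Thus for a unit vector $S\in\mathcal E$ and
$k\geq1$,
\begin{equation}\label{U}
U^kSh\in X^{km}Sh,\qquad
\langle U^kSh,\xi Sh\rangle=\varphi_{c,h}(\xi)\quad(\xi\in X^{km}).
\end{equation}
As $\varphi$ extends $\omega_h$, we may fix a unit vector $S\in\mathcal E$ with
$Sh=g$.

i). By \eqref{U}, the unit vector $U^{\ell/m}Sh$ is the projection of $g$ onto
$X^\ell g$. So it equals $g$, and $U^{\ell/m}S=S$. Hence $U$ has an eigenvalue
$\lambda$ with $\lambda^{\ell/m}=1$. Choose $w$ with $w^m=\bar\lambda$, so that
$w^\ell=1$. Replacing $c$ by $wc$ multiplies $U$ by $w^m$. After this replacement $U$
fixes a unit vector $S_m\in\mathcal E$. Define
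$$
S_j:=\mu_1(1\otimes S_{j+1})V|_{C_j},\qquad j=m-1,\dots,0 .
$$
Then $S_0=US_m=S_m$. The isometries $S_0,\dots,S_{m-1}$ have orthogonal ranges, since
the vertices are inequivalent. Lemma \ref{basics} i) applies to their direct sum.

ii). By \eqref{U}, $U^kSh\perp g$ for $k\geq1$, so the vectors $U^kS$, $k\geq 0$, are
orthonormal. The unit vectors $R_n:=n^{-1/2}\sum_{k<n}U^kS$ satisfy
$\|UR_n-R_n\|\to0$. The vector states given by $R_nh$ extend $\omega_h$ and vanish on
$K$. By \eqref{U} they converge to $\varphi_{c,h}$ on $X^m$. Apply i), with $\ell=m$,
to a cluster point.
\end{proof}

\subsection{Primitive ideals that are not gauge-invariant}
Let $\Pi$ be a representation of $D$ with $X\HH=\HH$. Then
$\Phi(t):=\mu_1(1\otimes t)\mu_1^*$ is a normal unital endomorphism of $\Pi(A)'$, and
$$
\Phi^k(t)\xi=\xi t,\qquad t\in\Pi(A)',\ \xi\in X^k .
$$
It follows that $\Phi^k(t)$ commutes with $\Pi(B_k)$, and that the fixed points of
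$\Phi$ belong to $\Pi(D)'$.

\begin{lem}\label{key}
Suppose that $X\HH=\HH$ and that $P:=\ker\Pi$ is primitive and not gauge-invariant.
Then there are $n\geq1$ and a positively invariant ideal $L$ in $A$ with the following
property. The projection $q$ onto $L\HH$ is non-zero, and $\theta(t):=\Phi(t)q$ is an
automorphism of $\Pi(A)'q$ such that
$$
\theta^k(t)=\Phi^k(t)q\quad(k\geq1),\qquad\|\theta^n-\id\|\le\tfrac12 .
$$
\end{lem}
\begin{proof}
The stabilizer of $P$ is the group of $n$-th roots of unity for some $n\geq1$. We first
find $a\in A_+$ and $\xi\in X^n$ with
\begin{equation}\label{approx}
\|\Pi(a)\|=1,\qquad\|\Pi(a-\xi)\|\le\tfrac18 .
\end{equation}
Let $F:=\{z\in\T:|z^n-1|\geq\frac1{20}\}$. By Lemma \ref{compactness} there is a
positive $d\in\bigcap_{z\in F}\gamma_z(P)$ outside $P$. The function
$f(z):=\Pi(\gamma_z(d))$ is positive, continuous and non-zero, and it vanishes on $F$.
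By the Cauchy--Schwarz inequality,
$$
\|\Pi(d_0-d_n)\|=\Big\|\int(1-\bar z^{\,n})f(z)\,dz\Big\|
\le\tfrac1{20}\Big\|\int f(z)\,dz\Big\|=\tfrac1{20}\|\Pi(d_0)\|,
$$
and $\Pi(d_0)\neq0$. Normalizing and approximating, we get $k\geq1$, a positive
$b\in B_k$ and $y\in X^nB_k$ with $\|\Pi(b)\|=1$ and $\|\Pi(b-y)\|<\frac1{16}$.

The algebra $\Pi(B_k)$ acts by adjointable operators on the Hilbert $\Pi(A)$-module
$\Pi(X^k)$. The action is faithful because $X^k\HH=\HH$. So there is $x\in X^k$ with
$\|\Pi(x)\|\le1$ and $\|\Pi(x^*bx)\|>\frac12$. We have $x^*bx\in A_+$ and
$x^*yx\in X^n$. Dividing both elements by $\|\Pi(x^*bx)\|$ we obtain \eqref{approx}.

For $t\in\Pi(A)'$ the operator
$$
(\Phi^n(t)-t)a=\Phi^n(t)(a-\xi)+(\xi-a)t
$$
has norm at most $\|t\|/4$. Let $e$ be the spectral projection of $\Pi(a)$ for
$(\frac12,1]$. Then $e\neq0$ and $\|(\Phi^n(t)-t)e\|\le\|t\|/2$.

Let $L_0$ be the ideal in $A$ generated by $(a-\frac12)_+$, and put
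$L_j:=X^{j*}L_0X^j$. Let $p_j$ be the projection onto $L_j\HH=X^{j*}L_0\HH$. It is
central in $\Pi(A)'$. For $r\in\Pi(A)'$ and $\eta\in X^j$ we have
$r\eta^*=\eta^*\Phi^j(r)$. Therefore
$$
rp_j=0\iff\Phi^j(r)p_0=0\iff\Phi^j(r)e=0 .
$$
Two $*$-homomorphisms with the same kernel give the same norms, so
$\|rp_j\|=\|\Phi^j(r)e\|$. For $r=\Phi^n(t)-t$ we have
$\Phi^j(r)=\Phi^n(\Phi^j(t))-\Phi^j(t)$, and thus $\|rp_j\|\le\|t\|/2$.

The closed sum $L$ of the ideals $L_j$ is positively invariant, and $q=\bigvee_jp_j$.
Hence $\|(\Phi^n(t)-t)q\|\le\|t\|/2$. From $LX\subseteq XL$ we get $q\Phi(1-q)=0$. So
$\theta$ is a unital endomorphism of $\Pi(A)'q$ and $\theta^k(t)=\Phi^k(t)q$. Finally,
$\|\theta^n-\id\|\le\frac12$ shows that $\theta^n$, and hence $\theta$, is bijective.
\end{proof}

\begin{thm}\label{dichotomy}
Every irreducible representation of $D$ whose kernel is not gauge-invariant is
equivalent to $\Pi_c$ for some cycle $c$.
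\end{thm}
\begin{proof}
Let $\Pi$ be such a representation. By \eqref{wold}, $X\HH=\HH$. Take $n$, $q$ and
$\theta$ from Lemma \ref{key}, and put $\mathcal M:=\Pi(A)'q$.

The automorphism $\theta$ is ergodic. Indeed, if $0\le t=\theta(t)$, then
$\Phi(t)\geq t$. The sequence $\Phi^k(t)$ increases to a fixed point $r$ of $\Phi$,
which is a scalar, and $t=rq$.

Consequently, the eigenspaces of $\theta$ have dimension at most one, and the fixed
point algebra of $\theta^n$ is finite-dimensional. By (F4), $\theta^n=\Ad v$ for a
unitary $v\in\mathcal M$. A maximal abelian subalgebra containing $v$ is fixed by
$\theta^n$, so it is finite-dimensional. Hence so is $\mathcal M$.

By ergodicity, $\theta$ permutes the simple summands of $\mathcal M$ cyclically. Let
$m$ be their number. On each summand $\theta^m$ is both inner and ergodic, so each
summand is $\C$. Thus $\mathcal M=\bigoplus_{j\in\Z/m}\C e_j$ with
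$\theta(e_{j+1})=e_j$.

The spaces $C_j:=e_j\HH\subseteq L\HH$ carry pairwise inequivalent non-zero
irreducible representations of $A$. The inequality $e_j\le\Phi(e_{j+1})$ says that
$C_j\subseteq XC_{j+1}$. So $V:=\mu_1^*|_{q\HH}$ defines a cycle $c$, and
$\Pi\cong\Pi_c$ by Lemma \ref{basics} i).
\end{proof}

\section{Periodic ideals and the lattice of all ideals}\label{sec:lattice}

\subsection{Periodic ideals}
In \cite{CKO} the obstruction to the uniqueness property is a positively invariant
ideal $L\subseteq J$ with $LX^n\cong L$ as correspondences. We call such an ideal
\emph{cyclic}. For general $A$ we need a pointwise version of this notion.

\begin{defn}\label{periodic}
A positively invariant ideal $L\subseteq J$ is \emph{$n$-periodic}, where $n\geq1$, if
$$
LX^n\otimes H_\tau\cong H_\tau\qquad\text{for every }\tau\in\widehat L .
$$
The \emph{periodic part} $N=N(J,X)$ is the closed sum of all ideals that are
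$n$-periodic for some $n$. We denote by $\CC=\CC(J,X)$ the set of cycles whose vertices
belong to $\widehat N$.
\end{defn}

For the correspondence of a graph, $\widehat N$ consists of the vertices of those
cycles that have no entrances and lie in $\widehat J$. Part ii) below is the general
form of the absence of entrances.

\begin{lem}\label{structure}
\begin{itemize}
\item[i)] Every $\tau\in\widehat N$ is a vertex of a cycle. These cycles belong to
$\CC$ and form one $\T$-orbit. If $\tau\in\widehat L$ for an $n$-periodic $L$, then
their length divides $n$.
\item[ii)] For $c\in\CC$ we have $NX^k\otimes C_j=V^{(k)}C_{j-k}$ and $N\HH_c=C$.
\item[iii)] Let $h$ be a vertex vector of $c\in\CC$, and $\psi$ a state on $D$
extending $\omega_h$. Then $|\psi(\xi)|\le|\varphi_{c,h}(\xi)|$ for all $\xi\in X^k$,
$k\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $L$ be $n$-periodic. For a non-degenerate representation $H$ of $L$ put
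$fH:=LX\otimes H$. As $LXL=LX$, we have $f^kH=LX^k\otimes H$. No $\tau\in\widehat L$
annihilates the ideal $X^*LX\subseteq L$. So $X^*LX=L$, and $fH\neq0$ whenever
$H\neq0$. Since $f$ preserves direct sums and $f^nH_\tau\cong H_\tau$, the
representation $fH_\tau$ is irreducible. Thus $f$ is a permutation of $\widehat L$ with
$f^n=\id$.

Let $\tau\in\widehat L$ and let $L'$ be another periodic ideal. If $\tau(L')=0$, then
$L'X\otimes H_\tau=0$. If $\tau(L')\neq0$, then $L'$ does not annihilate $fH_\tau$, for
otherwise it would annihilate $f^nH_\tau$. So $fH_\tau$ is contained in the irreducible
representation $L'X\otimes H_\tau$, and the two are equal. Therefore
$NX\otimes H_\tau=fH_\tau$.

The $f$-orbit of $\tau$, with any choice of unitary intertwiners
$C_j\to fC_{j+1}$, is a cycle. Conversely, a cycle with vertex $\tau$ has all its
vertices in $\widehat L$ by Lemma \ref{basics} iii), and so $VC_j=fC_{j+1}$. Thus $V$
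is unique up to a scalar on each $C_j$. Up to equivalence only the product of these
scalars matters. This proves i) and the first formula in ii). It also gives $NT_0=0$,
whence $NT_k=0$ for all $k$ by positive invariance. So $N\HH_c=C$.

iii). Let $h\in C_j$. Let $S$ be the isometric intertwiner from $C_j$ to the GNS space
of $\psi$ that sends $h$ to the cyclic vector. Then
$R:=(\mu_k(1\otimes S))^*S:C_j\to X^k\otimes C_j$ is a contractive intertwiner, and
$\psi(\xi)=\langle Rh,\xi\otimes h\rangle$. Its range lies in
$NX^k\otimes C_j=V^{(k)}C_{j-k}$. By Schur's lemma $R=\lambda V^{(k)}|_{C_j}$ with
$|\lambda|\le1$. Now use \eqref{phi}.
\end{proof}

\subsection{The space of cycles}

\begin{defn}\label{limit}
A cycle $c=(C,V)\in\CC$ of length $m$ is a \emph{limit} of a set $\SSS\subseteq\CC$ if
there are a net of cycles $c_i=(C^i,V_i)$ in $\SSS$, all of the same length $m'$, and
vertex vectors $h_i$ of $c_i$ and $h$ of $c$, such that
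\begin{equation}\label{conv}
\langle h_i,ah_i\rangle\to\langle h,ah\rangle,\qquad
\langle V_i^{(\ell)}h_i,\xi\otimes h_i\rangle\to\langle V^{(\ell)}h,\xi\otimes h\rangle
\end{equation}
for all $a\in A$ and $\xi\in X^\ell$, where $\ell=\lcm(m,m')$.
\end{defn}

\begin{prop}\label{topology}
A cycle $c\in\CC$ is a limit of $\SSS\subseteq\CC$ if and only if
$$
\bigcap_{c'\in\SSS}\ker\Pi_{c'}\subseteq\ker\Pi_c .
$$
In that case the vector $h$ in Definition \ref{limit} may be prescribed, and the net
may be chosen so that \eqref{conv} holds for all common multiples $\ell$ of $m$ and
$m'$.
\end{prop}
\begin{proof}
Suppose \eqref{conv} holds and put $K:=\bigcap_i\ker\Pi_{c_i}$. Lemma
\ref{recognition} i), applied to a cluster point of the states $\varphi_{c_i,h_i}$,
gives $\Pi_{wc}(K)=0$ with $w^\ell=1$. Write $w=w_1w_2$ with $w_1^m=w_2^{m'}=1$. Then
$w_1c=c$ and $\gamma_{w_2}(K)=K$. Hence $\Pi_c(K)=0$.

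Conversely, suppose the inclusion holds, and fix a vertex vector $h$ of $c$. Choose an
$n$-periodic ideal $L$ with $LC\neq0$. By Lemma \ref{structure}, every $c'\in\SSS$
either satisfies $\Pi_{c'}(L)=0$ or has length dividing $n$. Since $\ker\Pi_c$ is prime
and does not contain $L$, we may assume that all cycles in $\SSS$ have the same length
$m'$.

By (F1), $\varphi_{c,h}$ is a limit of vector states given by unit vectors
$g_i\in\HH_{c_i}$ with $c_i\in\SSS$. The state $\omega_h$ has norm one on $N$, and
$N\HH_{c_i}=C^i$. So the distance from $g_i$ to $C^i$ tends to zero, and we may assume
that $g_i=\sum_{j\in\Z/m'}t_{ij}^{1/2}h_{ij}$. Here $h_{ij}\in C^i_j$ are unit vectors,
$t_{ij}\geq0$ and $\sum_jt_{ij}=1$. Pass to a subnet along which $t_{ij}\to t_j$ and
$\varphi_{c_i,h_{ij}}\to\psi_j$.

On $A$, and on $X^\ell$ for $m'\mid\ell$, the cross terms vanish. So
$\varphi_{c,h}=\sum_jt_j\psi_j$ on these spaces. Consider the indices $j$ with $t_j>0$.
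Purity of $\omega_h$ gives $\psi_j|_A=\omega_h$. By Lemma \ref{structure} iii),
$|\psi_j(\xi)|\le|\varphi_{c,h}(\xi)|$ for $\xi\in X^\ell$. Strict convexity of the
disc now forces $\psi_j=\varphi_{c,h}$ on $X^\ell$. Take $h_i:=h_{ij}$ for one such
$j$.
\end{proof}

Thus taking limits is the closure operation of a topology on $\CC$, namely the one
induced by the map $c\mapsto\ker\Pi_c\in\Prim D$. From now on $\CC$ carries this
topology.

\subsection{The lattice of all ideals}
We now show that only the cycles in $\CC$ can detect an ideal with $K^\circ=0$. Given
such an ideal $K$, call a positive functional on $D$ \emph{wandering} if it vanishes on
$K$ and on all $X^k$, $k\geq1$. Put
$$
M_K:=\{a\in A:\psi(a^*a)=0\text{ for every wandering }\psi\}.
$$
The wandering functionals form a weak$^*$ closed cone. It is stable under
$\psi\mapsto\psi(x^*\cdot x)$ for $x\in X^j$, $j\geq0$. Hence $M_K$ is a positively
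invariant ideal in $A$.

\begin{prop}\label{localization}
Let $K$ be an ideal in $D$ with $K^\circ=0$. Then $M_K\subseteq N$. Every irreducible
representation that does not annihilate $K$ is equivalent to some $\Pi_c$. Every cycle
$c$ with $\Pi_c(K)\neq0$ satisfies $M_KC\neq0$, and therefore belongs to $\CC$.
\end{prop}
\begin{proof}
The second assertion follows from Lemma \ref{compactness} and Theorem \ref{dichotomy}.
We write $M:=M_K$ and divide the rest of the proof into five steps.

\emph{Step 1: an irreducible representation $\Pi$ with gauge-invariant kernel
annihilates $M$.} By Lemma \ref{compactness}, $\Pi(K)=0$. So for each vector state
$\psi$ of $\Pi$ the functional $d\mapsto\psi(d_0)$ is wandering, and the claim follows.
Applying it to the Fock representations, we see that $\tau(J)=0$ implies $\tau(M)=0$
for $\tau\in\widehat A$. Thus $M\subseteq J$.

\emph{Step 2: every $\tau\in\widehat M$ is a vertex $C_j$ of a cycle $c$ such that}
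\begin{equation}\label{step2}
\Pi_c(K)=0,\qquad MX^k\otimes H_\tau\cong C_{j-k}\quad(k\geq1).
\end{equation}
Since $A\cap K=0$, there is an irreducible representation of $D/K$ whose restriction to
$A$ contains $\tau$. By Step 1 and Theorem \ref{dichotomy} it has the form $\Pi_c$. By
\eqref{tail}, the vector states given by vectors in $T_k$ are wandering, so $MT_k=0$.
Hence $H_\tau=MH_\tau\subseteq C$, and $H_\tau$ is one of the spaces $C_j$. Lemma
\ref{basics} iii) gives $M\HH_c=C$. The spaces $X^kC_i\supseteq C_{i-k}$ are mutually
orthogonal. Therefore $MX^kC_j=C\cap X^kC_j=C_{j-k}$, which proves \eqref{step2}.

By \eqref{step2}, the length $m(\tau)$ of $c$ is the least $k\geq1$ with
$MX^k\otimes H_\tau\cong H_\tau$. It is the same for all vertices of $c$.

\emph{Step 3: the function $m$ is locally bounded on $\widehat M$.} Suppose it is
unbounded in every neighbourhood of $\tau$, and let $\omega$ be a vector state of
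$\tau$. Fix $r$. By (F1), $\omega$ is a limit of states $\omega_{h_i}$, where $h_i$ are
vertex vectors of cycles $c_i$ of length greater than $r$ with $\Pi_{c_i}(K)=0$. A
cluster point $\psi_r$ of the states $\varphi_{c_i,h_i}$ extends $\omega$ and vanishes
on $K$ and on $X^1,\dots,X^r$. A cluster point of the sequence $(\psi_r)$ is wandering
and extends $\omega$. This contradicts $\omega(M)\neq0$.

\emph{Step 4: $M\subseteq N$.} Let $M_n$ be the ideal whose spectrum is the interior of
$\{\tau\in\widehat M:m(\tau)\mid n\}$. By Step 3 these open sets cover $\widehat M$. So
it suffices to show that $M_n$ is $n$-periodic.

Suppose $\tau\in\widehat A$ does not annihilate $X^*M_nX$. Then $\tau\in\widehat M$,
and $M_n$ does not annihilate $MX\otimes H_\tau\cong C_{j-1}$. Hence $m(\tau)\mid n$.
The spectrum of $X^*M_nX$ is open, so it is contained in $\widehat{M_n}$. Thus $M_n$ is
positively invariant. For $\tau\in\widehat{M_n}$ we get from \eqref{step2} that
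$M_nX^n\otimes H_\tau=M_n(MX^n\otimes H_\tau)\cong H_\tau$.

\emph{Step 5: if $c$ is a cycle with $MC=0$, then $\Pi_c(K)=0$.} Let $h$ be a vertex
vector of $c$. The ideal $M$ is the intersection of the kernels of the GNS
representations of the functionals $\psi|_A$ with $\psi$ wandering. By (F1), $\omega_h$
is a limit of states on $A$ of the form $\psi(a^*\cdot a)$, with $\psi$ wandering,
$a\in A$ and $\psi(a^*a)=1$. These are restrictions of wandering states on $D$. So
$\omega_h$ has a wandering extension, and Lemma \ref{recognition} ii) applies.
\end{proof}

For a $J$-pair $(I,I')$ we put
$$
N(I,I'):=N(I'/I,X_I),\qquad\CC(I,I'):=\CC(I'/I,X_I).
$$
We regard the elements of $\CC(I,I')$ as cycles for $X$ that are annihilated by $I$.

\begin{thm}\label{main}
Let $X$ be a $C^*$-correspondence over a $C^*$-algebra $A$, and let $J$ be an ideal in
$J_X$. The relations
$$
I=A\cap K,\qquad I'=A\cap(K+XX^*),\qquad\UU=\{c\in\CC(I,I'):\Pi_c(K)\neq0\}
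$$
establish a bijection between all ideals $K$ in $\OO(J,X)$ and all triples
$(I,I',\UU)$, where $(I,I')$ is a $J$-pair and $\UU$ is an open subset of $\CC(I,I')$
that contains no $\T$-orbit. Moreover:
\begin{itemize}
\item[i)] $K$ is the preimage in $\OO(J,X)$ of the ideal
$$
\langle N(I,I')\rangle\cap\bigcap_{c\in\CC(I,I')\setminus\UU}\ker\Pi_c
$$
in $\OO(I'/I,X_I)$, where $\langle\cdot\rangle$ denotes the generated ideal;
\item[ii)] if $K_1$ corresponds to $(I_1,I_1',\UU_1)$, then $K\subseteq K_1$ if and
only if $I\subseteq I_1$, $I'\subseteq I'_1$, and every cycle in $\UU$ annihilated by
$I_1$ belongs to $\UU_1$;
\item[iii)] $K$ is gauge-invariant if and only if $\UU=\emptyset$.
\end{itemize}
\end{thm}
\begin{proof}
Let $K$ be an ideal. By Theorem \ref{katsura}, $(I,I')$ is a $J$-pair and
$D/K^\circ=\OO(I'/I,X_I)$. Proposition \ref{localization} applies to the ideal
$K/K^\circ$ of this algebra. The set $\UU$ is open by Proposition \ref{topology}. For
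$c\in\CC(I,I')$ we have $K^\circ\subseteq\ker\Pi_c$. So by Lemmas \ref{compactness} and
\ref{basics} ii), $\Pi_{wc}(K)=0$ for some $w\in\T$. Thus $\UU$ contains no orbit.

We prove ii). Let $K\subseteq K_1$. Then $I\subseteq I_1$ and $I'\subseteq I_1'$. If
$c\in\UU$ is annihilated by $I_1$, then $\Pi_c$ factors through $D/K_1^\circ$ and
$\Pi_c(K_1)\neq0$. Proposition \ref{localization} gives $c\in\CC(I_1,I_1')$, so
$c\in\UU_1$.

Conversely, assume the three conditions in ii). Then $K^\circ\subseteq K_1^\circ$. Let
$\Pi$ be an irreducible representation with $\Pi(K_1)=0$. If $\Pi(K)\neq0$, then
Proposition \ref{localization} gives $\Pi\cong\Pi_c$ with $c\in\UU$. This cycle is
annihilated by $I_1$, so it lies in $\UU_1$, which contradicts $\Pi(K_1)=0$. Hence
$K\subseteq K_1$.

In particular, the map $K\mapsto(I,I',\UU)$ is injective. Since $K^\circ$ corresponds
to $(I,I',\emptyset)$, we also get iii).

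It remains to prove surjectivity and i). Passing to $\OO(I'/I,X_I)$ we may assume that
$(I,I')=(0,J)$. Let $\UU\subseteq\CC$ be open and contain no orbit. Put
$$
K:=\langle N\rangle\cap\bigcap_{c\in\CC\setminus\UU}\ker\Pi_c .
$$
For $c\in\UU$ the prime ideal $\ker\Pi_c$ does not contain $\langle N\rangle$. By
Proposition \ref{topology} it does not contain the second ideal either. So
$\{c\in\CC:\Pi_c(K)\neq0\}=\UU$.

We must check that $I_K=0$ and $I_K'=J$. By positive invariance, $\langle N\rangle$ is
the closed span of the spaces $X^kNX^{l*}$, $k,l\geq0$. Hence
\begin{equation}\label{ann}
d\in\langle N\rangle\ \text{ and }\ dX^kN=0\text{ for all }k\geq0
\quad\Longrightarrow\quad d=0 .
\end{equation}
Every $\tau\in\widehat N$ is a vertex of a cycle outside $\UU$, so $K\cap N=0$. Let
$a\in I_K$, $x\in X^k$ and $b\in N$. Then $(axb)^*(axb)\in K\cap N=0$. By \eqref{ann},
$a=0$.

Now let $a\in I'_K$, say $d:=a-y\in K$ with $y\in XX^*$. Then
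$dX\subseteq K\cap X$, and $K\cap X=0$ because $I_K=0$. As
$N\subseteq J\subseteq XX^*$, we also have $dN=0$. By \eqref{ann}, $d=0$. Therefore
$I_K'=A\cap XX^*=J$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The uniqueness property}
Following \cite{CKO}, we say that $(X,J)$ has the \emph{uniqueness property} if every
injective representation of $X$ whose ideal of covariance is exactly $J$ integrates to
a faithful representation of $D$. By Theorem \ref{katsura} this means that $K^\circ=0$
implies $K=0$.

\begin{thm}\label{uniqueness}
The following conditions are equivalent:
\begin{itemize}
\item[i)] $(X,J)$ has the uniqueness property;
\item[ii)] every non-empty open subset of $\CC$ contains a $\T$-orbit;
\item[iii)] for every $n\geq1$, every $\xi\in X^n$ and every non-zero hereditary
subalgebra $E\subseteq N$,
$$
\inf\{\|a\xi a\|:a\in E_+,\ \|a\|=1\}=0 .
$$
\end{itemize}
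If $N$ is separable or of type I, for instance if $A$ is, then they are also equivalent
to
\begin{itemize}
\item[iv)] $N=0$, that is, there is no non-zero periodic ideal in $J$.
\end{itemize}
\end{thm}
\begin{proof}
The equivalence of i) and ii) is contained in Theorem \ref{main}, and iv) trivially
implies iii).

For a positive norm one $a\in A$ and $0<\eps<1$, let $E(a,\eps)$ be the non-zero
hereditary subalgebra of $A$ generated by $(a-1+\eps)_+$. If a state $\psi$ has norm
one on $E(a,\eps)$, then its cyclic vector $g$ satisfies $\|ag-g\|\le\eps$. Thus
\begin{equation}\label{cut}
|\psi(d)-\psi(ada)|\le2\eps\|d\|\quad\text{for all }d.
\end{equation}

iii)$\Rightarrow$i). Suppose that $K\neq0$ and $K^\circ=0$. By Proposition
\ref{localization}, $0\neq M_K\subseteq N$. Fix a positive norm one $b\in M_K$. Let
$\xi_1,\dots,\xi_r\in\bigcup_{n\geq1}X^n$ and $0<\eps<1$. Put $E_0:=E(b,\eps)$. Using
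iii), choose successively positive norm one $a_j\in E_{j-1}$ with
$\|a_j\xi_ja_j\|<\eps$, and put $E_j:=E(a_j,\eps)\subseteq E_{j-1}$.

As $A\cap K=0$, some state $\psi$ vanishes on $K$ and has norm one on $E_r$. It
satisfies $\psi(b)\geq1-\eps$, and $|\psi(\xi_j)|\le\eps(1+2\|\xi_j\|)$ by \eqref{cut}.
A cluster point of such states is wandering and takes the value $1$ on $b\in M_K$. This
is a contradiction.

For the remaining implications we use the following condition.
\begin{itemize}
\item[$(*)$] There are $n\geq1$, $\xi\in X^n$, $\delta>0$ and a non-zero hereditary
subalgebra $E\subseteq N$ such that $|\varphi_{c,h}(\xi)|\geq\delta$ for all
$c\in\CC$ and all vertex vectors $h\in EC$.
\end{itemize}
We show that $(*)$ holds when iii) fails, that it holds when $N\neq0$ is separable or
of type I, and that it contradicts ii).

\emph{Failure of} iii) \emph{implies $(*)$.} Suppose the infimum in iii) equals
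$2\delta>0$, and let $h\in EC$ be a vertex vector. Then $\omega_h|_E$ is a pure state.
Take $a_\lambda\in E$ as in (F2). The numerical radius is at least half of the norm, so
there are states $\psi_\lambda$ on $D$ with
$|\psi_\lambda(a_\lambda\xi a_\lambda)|\geq\delta$. In particular,
$\delta/\|\xi\|\le\psi_\lambda(a_\lambda^2)\le1$. Let $\psi$ be a cluster point of the
states $\psi_\lambda(a_\lambda\cdot a_\lambda)/\psi_\lambda(a_\lambda^2)$. It agrees
with $\omega_h$ on $E$, and hence on $A$, and $|\psi(\xi)|\geq\delta$. Lemma
\ref{structure} iii) gives $|\varphi_{c,h}(\xi)|\geq\delta$.

\emph{If $N\neq0$ is separable, then $(*)$ holds.} Let $L\neq0$ be $n$-periodic. The
algebra $L$ acts non-degenerately by compact operators on the Hilbert $L$-module $LX$.
So $LX$ is countably generated, and $LX^n=(LX)^n$ is separable. Each pure state of $L$
has the form $\omega_h$ for a vertex vector $h$ of some $c\in\CC$. By Lemma
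\ref{structure} iii), for $\xi\in X^n$,
$$
\rho_\xi(\omega_h):=|\varphi_{c,h}(\xi)|
=\max\{|\psi(\xi)|:\psi\text{ is a state on $D$ extending }\omega_h\}.
$$
By weak$^*$ compactness, $\rho_\xi$ is upper semicontinuous. If $h\in C_j$, then
$V^{(n)}h$ is a unit vector in $LX^n\otimes C_j$, so $\varphi_{c,h}$ is non-zero on
$LX^n$. Hence the closed sets $\{\rho_\xi\geq1\}$, with $\xi$ in a countable dense
subset of $LX^n$, cover the pure state space of $L$. By (F3) one of them has an
interior point $\omega$. Apply (F2) to $\omega$ and to the finitely many elements that
define a neighbourhood of $\omega$ inside this set. By \eqref{cut}, for suitable
$a\in L$ and $\eps$ this neighbourhood contains every pure state that has norm one on
$E(a,\eps)$. This is $(*)$ with $\delta=1$.

\emph{If $N\neq0$ is of type I, then $(*)$ holds.} Let $L\neq0$ be $n$-periodic, and
let $E\subseteq L$ be a non-zero commutative hereditary subalgebra. For a vertex vector
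$h\in EC_j$ we have $EC_j=\C h$, and so $EX^n\otimes C_j=\C V^{(n)}h$. Thus for
$\xi\in EX^n$ we get $|\varphi_{c,h}(\xi)|^2=\|\xi\otimes h\|^2=\omega_h(\xi^*\xi)$.
This is a continuous function of the character $\omega_h|_E$, and it is non-zero for a
suitable $\xi$. It remains to shrink $E$.

\emph{Condition $(*)$ contradicts} ii). Let $c\in\CC$ and $EC_j\neq0$. By $(*)$ and
\eqref{phi}, the length of $c$ divides $n$. The set
$\{\varphi_{c,h}(\xi):h\in EC_j,\ \|h\|=1\}$ is a numerical range, so it is convex. It
lies in the annulus $\delta\le|z|\le\|\xi\|$. Therefore its arguments form an arc
$\Gamma(c,j)$ of length at most $2\arccos(\delta/\|\xi\|)<\pi$. Replacing $c$ by $wc$
rotates this arc by $\bar w^{\,n}$.

Let $\beta<\pi$ be the supremum of the lengths of all these arcs, and fix
$0<\eta<\min\{\pi-\beta,\pi/n\}$. Let $\UU$ be the set of $c\in\CC$ such that, for some
$j$, the arc $\Gamma(c,j)$ meets both $(-\eta,\eta)$ and $(\beta-\eta,\beta+\eta)$.
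Rotating an arc of length greater than $\beta-\eta$, we see that $\UU\neq\emptyset$. An
arc of length at most $\beta$ that meets both intervals has its initial point in
$(-\eta,\eta)$. As there are at most $n$ indices $j$, the set $\{w:wc\in\UU\}$ has
normalized Haar measure at most $n\eta/\pi<1$. So $\UU$ contains no orbit.

Finally, $\UU$ is open. Indeed, let $c\in\UU$ be a limit of $\SSS$, and let $j$ be as
in the definition of $\UU$. Fix a unit vector $h\in EC_j$. By Kadison's transitivity
theorem, the two unit vectors witnessing $c\in\UU$ have the form $b_1h$ and $b_2h$ with
$b_1,b_2\in E$. Take $(c_i,h_i)$ as in Proposition \ref{topology}. Then
$\|b_rh_i\|\to1$ for $r=1,2$. So eventually $EC^i\neq0$, and the length of $c_i$
divides $n$. Hence \eqref{conv} holds with $\ell=n$, and
$\varphi_{c_i,h_i}(b_r^*\xi b_r)\to\varphi_{c,h}(b_r^*\xi b_r)$. Thus $c_i\in\UU$
eventually, and $\SSS$ meets $\UU$.
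\end{proof}

Combining this with Theorem \ref{main} iii) we get the general form of Condition (K)
for graphs.

\begin{cor}
All ideals in $\OO(J,X)$ are gauge-invariant if and only if $(X_I,I'/I)$ satisfies
condition iii) of Theorem \ref{uniqueness} for every $J$-pair $(I,I')$. If $A$ is
separable or of type I, this holds if and only if $N(I,I')=0$ for every $J$-pair.
\end{cor}

\subsection{Simplicity}
Recall that $X$ is \emph{minimal} if $0$ and $A$ are the only positively invariant
ideals $I$ that contain $\{a\in J_X:X^*aX\subseteq I\}$.

\begin{thm}\label{simplicity}
Let $A\neq0$. The algebra $\OO(J,X)$ is simple if and only if $J=J_X$, $X$ is minimal,
and there is no non-zero positively invariant ideal $L\subseteq J$ with $LX^n\cong L$
for some $n\geq1$.
\end{thm}
\begin{proof}
The first two conditions say that $(0,J)$ and $(A,A)$ are the only $J$-pairs. Indeed,
$(0,J_X)$ is always a $J$-pair, and the ideals in the definition of minimality are
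exactly the first components of $J_X$-pairs. So we may assume that $D$ has no
non-trivial gauge-invariant ideals.

Let $L\neq0$ be cyclic. Then $L$ is $n$-periodic. Let $\xi\in LX^n$ correspond to a
positive norm one $b\in L$. For positive norm one $a\in E(b,\frac12)$ we have
$\|a\xi a\|=\|aba\|\geq\frac12$. By Theorem \ref{uniqueness} there is an ideal
$K\neq0$ with $K^\circ=0$. So $D$ is not simple.

Conversely, suppose that $D$ is not simple, and take a primitive ideal $P\neq0$. Every
primitive ideal $Q$ has $Q^\circ=0$. By Lemma \ref{compactness}, $Q$ contains a
translate of $P$ and $P$ contains a translate of $Q$. It follows that $Q$ is a
translate of $P$. Let $n$ be the order of the stabilizer of $P$. By Lemma
\ref{compactness} again, the function $\gamma_z(P)\mapsto\bar z^{\,n}$ is continuous on
$\Prim D$. The Dauns--Hofmann theorem turns it into a central unitary multiplier $s$ of
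$D$ with $\gamma_w(s)=w^ns$. In particular, $sD_0\subseteq D_n$.

Let $\Pi$ be the universal representation of $D/P$. The kernel of each non-zero
subrepresentation is a non-trivial ideal in $D$, so $X\HH=\HH$ by \eqref{wold}. Lemma
\ref{key} gives a non-zero positively invariant ideal $L_1$, a projection $q$ and an
automorphism $\theta$. For every $k$, each $t\in\Pi(A)'q$ has the form $\Phi^k(t')q$,
and so it commutes with $q\Pi(B_k)q$. Hence $\Pi(L_1D_0L_1)\subseteq\Pi(A)''q$, and this
lies in the weak closure of $\Pi(A)$. Since $\Pi$ is universal, the Hahn--Banach
theorem gives $\Pi(L_1D_0L_1)\subseteq\Pi(A)$. As $P\cap D_0=0$, we conclude that
$L_1D_0L_1\subseteq A$. Therefore
$$
sL_1\subseteq L_1D_nL_1=L_1X^nD_0L_1\subseteq X^nL_1D_0L_1\subseteq X^n .
$$
Thus the ideal $L:=\{a\in A:sa\in X^n\}$ is non-zero. It is positively invariant
because $s$ is central.

We have $sL=L(sL)\subseteq LX^n$. Also $s^*LX^n=(sL)^*X^n\subseteq A$, and so
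$s^*LX^n\subseteq L$. Hence multiplication by $s$ is an isomorphism of correspondences
$L\to LX^n$. Finally, $L=(sL)(sL)^*\subseteq X^nX^{n*}$. So an approximate unit
$(e_\lambda)$ of $XX^*$ satisfies $e_\lambda a\to a$ for $a\in L$. As
$e_\lambda a\in XX^*$, we get $L\subseteq A\cap XX^*=J$.
\end{proof}

\subsection{Crossed products by endomorphisms}
Let $\alpha$ be an extendible endomorphism of $A$ and $J$ an ideal in
$(\ker\alpha)^\bot$. Let $X:=\alpha(A)A$, with left action $a\cdot x=\alpha(a)x$. Then
$C^*(A,\alpha,J)\cong\OO(J,X)$ and $J_X=(\ker\alpha)^\bot$, and our $J$-pairs are those
of \cite{Kw}; see the appendix of that paper.

Here $X^k\otimes H_\tau$ is the essential part of $\tau\circ\alpha^k$, and the objects
of Section \ref{sec:lattice} take the following form.
\begin{itemize}
\item A cycle is a sum $\sigma=\bigoplus_{j\in\Z/m}\pi_j$ of inequivalent irreducible
representations, together with an isometry $V$ that maps $H_{\pi_j}$ into
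$H_{\pi_{j+1}}$ and satisfies $V\sigma(a)=\sigma(\alpha(a))V$.
\item An ideal $L\subseteq J$ is $n$-periodic if $\alpha(L)\subseteq L$ and, for every
$\tau\in\widehat L$, the essential part of $\tau\circ\alpha^n|_L$ is equivalent to
$\tau|_L$.
\item The second condition in \eqref{conv} reads
$\langle V_i^\ell h_i,\sigma_i(a)h_i\rangle\to\langle V^\ell h,\sigma(a)h\rangle$ for
all $a\in A$.
\end{itemize}
With this dictionary Theorem \ref{main} lists all ideals in $C^*(A,\alpha,J)$.

\begin{ex}\label{ex:ess}
Let $A=\K(\ell^2)+\C1$, $\alpha=\Ad u$ for a unitary $u$ on $\ell^2$, and $J=A$. The
spectrum consists of the identity representation and a character $\chi$. Both are fixed
by $\alpha$, so $N=A$. The space $\CC$ consists of two circles, $\{(\id,wu)\}$ and
$\{(\chi,\lambda)\}$, and each of them has its usual topology.

Let $F\subseteq\T$ be closed. The cycle $(\chi,\lambda)$ is a limit of
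$\{(\id,wu):w\in F\}$ if and only if there are $w_i\in F$ and a weakly null net of unit
vectors $h_i$ with $\|w_iuh_i-\lambda h_i\|\to0$. This means that
$\lambda\in F\cdot\sigma_{\rm ess}(u)$. Hence the ideals of $A\rtimes_\alpha\Z$ that
meet $A$ trivially correspond to pairs $(F,F')$ of non-empty closed subsets of $\T$
with $F\cdot\sigma_{\rm ess}(u)\subseteq F'$. The action on $\widehat A$ is trivial for
every $u$.
\end{ex}

If $\alpha(L)\subseteq L$, we say that $\alpha^n$ is \emph{inner on} $L$ if there is an
isometry $v\in L^{**}$ with $vL\subseteq L$ and $\alpha^n(a)=vav^*$ for all $a\in L$.

\begin{cor}\label{endo}
Let $A\neq0$. The crossed product $C^*(A,\alpha,J)$ is simple if and only if
$J=(\ker\alpha)^\bot$, $\alpha$ is minimal, and no power $\alpha^n$, $n\geq1$, is inner
on a non-zero ideal $L\subseteq J$ with $\alpha(L)\subseteq L$.
\end{cor}
\begin{proof}
We have $LX^n=\alpha^n(L)L$. If $\alpha^n$ is inner on $L$, then $a\mapsto va$ is an
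isomorphism of correspondences $L\to\alpha^n(L)L$. Conversely, such an isomorphism is
given by a left multiplier $v\in L^{**}$. It satisfies $v^*v=1$ and
$va=\alpha^n(a)v$, and $vv^*$ acts as a unit on $\alpha^n(L)\subseteq vL$. Hence
$\alpha^n(a)=vav^*$. Now apply Theorem \ref{simplicity}.
\end{proof}

The passage to ideals in Corollary \ref{endo} cannot be avoided: the necessary
conditions in \cite[Theorem 4.18]{Kw} are not sufficient. The following example is a
variant of one in \cite[Section 3]{MuSu}.

\begin{ex}
Let $\K:=\K(\ell^2)$ and $A=\K\oplus\K$, and let $s_1,s_2$ be isometries on $\ell^2$
with $s_1s_1^*+s_2s_2^*=1$. Put
$$
\alpha(a,b):=(s_1as_1^*+s_2bs_2^*,\,0).
$$
This is an extendible monomorphism. The only non-trivial positively invariant ideal is
$L=\K\oplus0$, and $\alpha^{-1}(L)=A$. So $\alpha$ is minimal. No power of $\alpha$ is
inner on $A$, because none preserves $0\oplus\K$. However, $\alpha$ is inner on $L$.
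For $J=A$ we get $N=L$ and $\CC=\T$. By Theorem \ref{main}, the proper ideals of
$C^*(A,\alpha,A)$ correspond to the proper open subsets of $\T$.
\end{ex}

\end{document}
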